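# Cuspidal sheaves for classical bundles on a supersingular elliptic curve

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $G$ be a reductive group and $E$ an elliptic curve. Frăţilă, Gunningham and Li [FGL] reduced the study of semistable $G$-bundles of degree zero on $E$ to that of unipotent bundles. They proposed a generalized Springer correspondence in this setting, extending the correspondence of Ben-Zvi and Nadler [BZN]. In characteristic zero, or for ordinary $E$, they identify framed unipotent bundles with unipotent elements of $G$, so that the required cuspidal objects are known from [L1], [LS]. The supersingular case was left open. There the identification can fail, as Grojnowski and Shepherd-Barron found for $E_8$ (see [GS] and the discussion in [FGL, §1]).

We determine the generalized Springer correspondence for unipotent symplectic and orthogonal bundles on a supersingular curve. Only characteristic $2$ needs attention: in odd characteristic the inversion of a formal group can be linearized, and one recovers the usual nilpotent cone. In characteristic $2$ the answer is new. A cuspidal object exists for $Sp_{2n}$ exactly when $n=2d(d-1)$, for $SO_{2n+1}$ exactly when $n=d(2d-1)$, and for $SO_{2n}$ ($n\ge2$) exactly when $n=2d^2$. Here $d\in\mathbf Z$, and the object is unique when it exists.

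More generally, we treat the unipotent variety attached to a one-dimensional formal group of any finite height $h$. Its simple equivariant perverse sheaves are indexed by symbols of step $2^{h+1}$, and parabolic induction adds a box to the symbol (1.5, 6.3). Height $1$ gives the symbols of step $4$ in [LS] and [L2, §13]. The additive group, of infinite height, leads to the Lie algebras studied in [K], [X]. Exceptional groups are not considered.

In §2 and §3 we classify the objects by means of hermitian lattices over a wildly ramified quadratic extension. Such lattices over dyadic fields were classified by Jacobowitz [J]; we use instead an adaptation of Beli's bases of norm generators [Be]. In §4 we bound from below the number of isotropic lines of each expected kind. An exact identity, of the type that defines a differential poset [St], then shows that these bounds account for everything. In §5 we pass to perverse sheaves by a weight argument taken from [L2]. Bundles appear in §6.

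Throughout, $k=\bar{\mathbf F}_2$ and sheaves have coefficients in $\bar{\mathbf Q}_l$, with $l$ odd. Stacks are considered up to perfection, which does not affect their sheaves. We write $W_r$ for the Weyl group of type $B_r$ and identify $\operatorname{Irr}W_r$ with the set of bipartitions of $r$.

## Contents

1. Modules and symbols.
2. Hermitian lattices.
3. Classification of modules.
4. Counting isotropic lines.
5. Induction.
6. Formal groups and elliptic curves.

## 1. Modules and symbols

**1.1.** Let $R=k[[x]]$, $K=k((x))$, $\mathfrak p=xR$. Fix a non-trivial $k$-linear involution $r\mapsto\bar r$ of $R$, defined over a finite field. Set $t=x\bar x$. The invariants are $R_0=k[[t]]\subset K_0=k((t))$. Let $\operatorname{Tr},\operatorname{Nm}$ be the trace and norm, and let $v,v_0$ be the normalized valuations of $K,K_0$. The integer $e=v(x+\bar x)$ is even and positive. We keep the same notation when $k$ is replaced by a large finite subfield $\mathbf F_q$.

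We use the following facts from [Se, III, §3; V, §3].

(a) $\operatorname{Tr}\mathfrak p^m=t^{\lfloor(m+e)/2\rfloor}R_0$.

(b) For $1\le g\le e$ the norm induces a map $R^*/(1+\mathfrak p^g)\to R_0^*/(1+t^gR_0)$. It is bijective if $g<e$ and has kernel $\{1,\bar x/x\}$ if $g=e$. All elements of $1+t^eR_0$ are norms.

(c) Over $\mathbf F_q$, the norms in $K_0^*$ form the kernel of a quadratic character $\eta$, which is non-trivial on $1+t^{e-1}R_0$. Over $k$ everything is a norm, and we put $\eta=1$.

Over $k$, the group $U$ of elements of norm $1$ has two components by Hilbert's Theorem 90. The identity component is $U^0=\{z/\bar z: z\in R^*\}\subset1+\mathfrak p^e$, and the other contains $\bar x/x$.

**1.2.** Fix $j$ with $0\le j\le e/2$. Set $\mathfrak a=t^jR_0$ and $s=e-2j$. By a *module* we mean an $R$-module $V$ of finite length, with a perfect hermitian pairing $\langle\,,\rangle:V\times V\to K/R$ (linear in the first variable) and a map $Q:V\to K_0/\mathfrak a$ such that
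$$Q(ru)=\operatorname{Nm}(r)Q(u),\qquad Q(u+u')=Q(u)+Q(u')+\operatorname{Tr}\langle u,u'\rangle,\qquad \langle u,u\rangle\equiv Q(u)\bmod R.$$
Let $\mathcal M_n$ be the stack of modules of length $2n$. It is the quotient by $GL_{2n}$ of the variety of such structures on $k^{2n}$.

**1.3.** A line $\ell$ in a module $V'$ is *isotropic* if $x\ell=0$ and $Q(\ell)=0$. Then $\ell^\perp/\ell$ is again a module. The stack $\tilde{\mathcal M}$ of pairs $(V',\ell)$, with $V'$ of length $2n+2$, has maps
$$\mathcal M_n\xleftarrow{\ p\ }\tilde{\mathcal M}\xrightarrow{\ \pi\ }\mathcal M_{n+1}.$$
The map $\pi$ is proper. The map $p$ is smooth with connected fibres of dimension $-1$, by 4.1. We set $\operatorname{ind}\mathcal F=\pi_!p^*\mathcal F[-1]$. A simple perverse sheaf is *cuspidal* if it is not a summand of $\operatorname{ind}\mathcal F$ for any simple perverse $\mathcal F$.

**1.4.** A *symbol* is a pair $(A;B)$ of finite subsets of $\mathbf N$ such that distinct elements of $A$, and likewise of $B$, differ by at least $2e$, and all elements of $B$ are $\ge s$. We identify $(A;B)$ with its shift
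$$(\{0\}\cup(A+2e);\ \{s\}\cup(B+2e)).$$
The *defect* is $d=|A|-|B|$. If $j=0$ we allow only even defects. Apart from the normalization of the rank, these are the symbols of [LS] and [L2, 13.2].

Subtracting $0,2e,4e,\dots$ from the elements of $A$ and $s,s+2e,\dots$ from those of $B$ gives a bipartition. If it has size $r$, the *rank* of the symbol is $n=r+n_d$, where
$$n_d=e\,d(d-1)/2+jd.$$
Equivalently, the sum of the entries is $n+eN(N-1)/2-jN$, where $N=|A|+|B|$. The set $X_n$ of symbols of rank $n$ is thus
$$X_n=\bigsqcup_d\operatorname{Irr}W_{n-n_d}.$$
We write $\Lambda\to\Lambda'$ if $\Lambda'$ arises from $\Lambda$ by increasing one entry by $1$, that is, by adding a box to the bipartition.

**Theorem 1.5.** *The stack $\mathcal M_n$ has finitely many points, and the component groups of their automorphism groups are elementary abelian $2$-groups. There is an explicit bijection $\Lambda\mapsto IC_\Lambda$ (see 3.4) from $X_n$ to the set of simple perverse sheaves on $\mathcal M_n$, such that*
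$$\operatorname{ind}IC_\Lambda\cong\bigoplus_{\Lambda\to\Lambda'}IC_{\Lambda'}.$$

**Corollary 1.6.** (a) *There is one cuspidal object $\mathcal C_d$ on $\mathcal M_{n_d}$ for each defect $d$, and there are no others. On its open stratum the Jordan blocks of $x$ are the first $|d|$ terms of*
$$2j,\ 2j+2e,\ 2j+4e,\dots\quad(d\ge0),\qquad\quad 2e-2j,\ 4e-2j,\dots\quad(d<0).$$

(b) *We have $\operatorname{ind}^r\mathcal C_d\cong\bigoplus_{\varrho\in\operatorname{Irr}W_r}\varrho\otimes IC_{d,\varrho}$. There are isomorphisms $\operatorname{End}(\operatorname{ind}^r\mathcal C_d)\cong\bar{\mathbf Q}_l[W_r]$ compatible with the passage from $r$ to $r+1$.*

The proofs end in 5.3. The isomorphisms in (b) come from the branching rule; we do not construct them by monodromy.

## 2. Hermitian lattices

**2.1.** In this section the residue field is $k$ or $\mathbf F_q$. A *lattice* $L$ is a free $R$-module of finite rank $N$ with a non-degenerate hermitian form with values in $K$. We write $Q(u)=\langle u,u\rangle$. The number $q$ is large, and implied constants are independent of $q$.

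Let $\delta_i$ be the minimum of $v_0$ on the Gram determinants of $i$ vectors of $L$. Set $\delta_0=0$ and $\nu_i=\delta_i-\delta_{i-1}$. A complete flag $F$ in $K\otimes L$ is *generic* if $L\cap F_i$ attains the minimum $\delta_i$ for all $i$.

The coefficient of $t^{\delta_i}$ in a Gram determinant is a non-zero polynomial of degree $\le2i$ in the digits of the vectors. Hence generic flags exist. Over $\mathbf F_q$, a flag chosen from the $GL(L)$-invariant probability measure is generic with probability $1-O(1/q)$.

For a generic flag, let $L_i$ be the orthogonal projection of $L$ to $F_{i-1}^\perp$, and let $y_i$ generate the projection of $L\cap F_i$. Then $y=(y_i)$ is an orthogonal basis and $v_0Q(y_i)=\nu_i$. The invariants of $L_i$ are $\nu_i,\dots,\nu_N$.

**Lemma 2.2.** *We have $\nu_{i+1}\ge\nu_i-e$ and $\nu_{i+2}\ge\nu_i$.*

Replacing $L$ by $L_i$, we may take $i=1$. Let $\sigma$ be the minimum of $v\langle u,u'\rangle$ on $L$. Then $\sigma\le2\nu_1$. Polarization and 1.1(a) give $\nu_1\le\lfloor(\sigma+e)/2\rfloor$. Since $\delta_2\ge\sigma$, we get $\nu_2\ge\sigma-\nu_1\ge\nu_1-e$.

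The second inequality says that $\delta_3\ge\delta_1+\delta_2$. If $\sigma=2\nu_1$, then $Ry_1$ splits off. So $L_2\subset L$ and $\delta_3=\nu_1+\delta_2(L_2)\ge\delta_1+\delta_2$. If $\sigma<2\nu_1$, then $\delta_2=\sigma$. A hermitian $3\times3$ determinant equals
$$b_{11}b_{22}b_{33}+\operatorname{Tr}(b_{12}b_{23}b_{31})+b_{11}\operatorname{Nm}b_{23}+b_{22}\operatorname{Nm}b_{13}+b_{33}\operatorname{Nm}b_{12},$$
and each term has $v_0\ge\nu_1+\sigma$. ∎

**2.3.** Let $\nu$ be any sequence satisfying 2.2. We call $(i,i+1)$ a *descent* if $g=\nu_i-\nu_{i+1}>0$, and we call it *degenerate* if $g=e$. Distinct descents are disjoint.

Let $y$ be an orthogonal basis with $v_0Q(y_i)=\nu_i$. Its *sign vector* is $\varepsilon=(\eta Q(y_i))_i$. Let $\mathcal L(y)$ be the set of lattices which are orthogonal sums of the following *blocks*: the line $Ry_i$ for each $i$ in no descent, and for each descent a plane
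$$Ry_i+R(y_{i+1}+\gamma y_i),\qquad\text{where }Q(y_{i+1}+\gamma y_i)\in Q(y_i)R_0.$$

The condition forces $v(\gamma)=-g$. By 1.1(b) it determines $\gamma$ uniquely modulo $R$ if $g<e$. If $g=e$, there are two solutions when $\varepsilon_i=\varepsilon_{i+1}$ and none otherwise. The two solutions are exchanged by the isometry $y_i\mapsto(\bar x/x)y_i$. Thus the isometry class of a member of $\mathcal L(y)$ depends only on $(\nu,\varepsilon)$.

**Lemma 2.4.** (a) *If $y$ comes from a generic flag of $L$, then $L\in\mathcal L(y)$.*

(b) *If $L\in\mathcal L(y)$, then $L$ has invariants $\nu$, and the flag defined by $y$ is generic.*

For (a), take $u+\gamma y_1\in L$ with $u\in L_2$. If $v_0Q(u)\ge\nu_1$, then $v_0(\operatorname{Nm}(\gamma)Q(y_1))\ge\nu_1$, so $\gamma\in R$ and $u\in L$. When $\nu_2\ge\nu_1$, this gives $L=Ry_1\perp L_2$. When $\nu_2<\nu_1$, we have $\nu_3\ge\nu_1>\nu_2$. The same argument then gives $L_2=Ry_2\perp L_3$ and $L_3\subset L$. So $L$ is the orthogonal sum of $L_3$ and a plane as in 2.3. Induction on the rank completes (a).

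For (b), it suffices to show that $v_0Q\ge\nu_1+\dots+\nu_i$ on $\bigwedge^iL$, since the given flag attains this value. Now $\bigwedge^iL$ is an orthogonal sum of tensor products of exterior powers of the blocks. Consider a summand in which the planes $P_1,\dots,P_r$, listed in order, occur to the first power. Let $f$ be the sum of the $\nu_m$ over the blocks which occur to their top power, and let $(\alpha_m,\beta_m)$ be the two values of $\nu$ on $P_m$.

The basis vectors of $P_m$ have $v_0Q\ge\alpha_m$, and their pairings have $v\ge\alpha_m+\beta_m$. By 1.1(a), on our summand
$$v_0Q\ \ge\ \min\Big(f+\sum\alpha_m,\ \Big\lfloor f+\tfrac12\big(e+\sum(\alpha_m+\beta_m)\big)\Big\rfloor\Big).$$
Both $\alpha_m$ and $\alpha_m+\beta_m$ increase weakly with $m$, and $\beta_m\le\alpha_m\le\beta_m+e$. Hence the right side is at least
$$f+(\alpha_1+\beta_1)+(\alpha_3+\beta_3)+\cdots,$$
where for odd $r$ the last bracket is replaced by $\alpha_r$.

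This is the sum of $\nu$ over a set of $i$ indices, made up of whole blocks and at most one first index of a descent. The sums $\nu_m+\nu_{m+1}$ increase weakly. Moreover $\nu_m\ge\nu_{m'}$ for all $m'\le m$, unless $m$ is the second index of a descent. Comparing our set in increasing order with $1,\dots,i$ gives the required bound. ∎

**2.5.** The *type* of $L$ is the sequence
$$c_i=\nu_i-j+e(i-1).$$
In these terms 2.2 reads $c_i\le c_{i+1}$ and $c_i+2e\le c_{i+2}$. Divide $\{1,\dots,N\}$ into *runs* by cutting between $i$ and $i+1$ whenever $c_{i+1}-c_i\ge2e$. A degenerate descent is a pair with $c_i=c_{i+1}$, and it forms a run by itself.

Let $\Sigma_c\subset\{\pm1\}^N$ be the group of vectors which are constant on each degenerate descent. Let $H_c^0\subset\Sigma_c$ be the subgroup of vectors whose product over each run is $1$.

**Proposition 2.6.** *Let $L\in\mathcal L(y)$ be a lattice over $\mathbf F_q$ of type $c$, and let $\varepsilon$ be the sign vector of $y$. Up to an error $O(1/q)$, the sign vector of a random flag of $L$ is uniformly distributed on $\varepsilon H_c^0$. Consequently lattices of type $c$ are classified by $\Sigma_c/H^0_c$.*

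Suppose first that $N=2$, and put $f=\nu_2-\nu_1$. The product of the two signs is fixed by the determinant, so we study $\eta Q(z)$ for a generic line $Rz$. If $f\ge e$, it is constant by 1.1(b).

If $0\le f<e$, write $L=Rz\perp Rz'$ and consider the lines $R(z+uz')$ with $u\in\mathfrak p^{e-1-f}$. Here $Q(z+uz')=Q(z)+\operatorname{Nm}(u)Q(z')$.

If $f=-g<0$, complete $z$ to a basis $z,z'$. Then $v\langle z',z\rangle=2\nu_1-g$. Consider the same lines with $u\in\mathfrak p^{e-1+g}$. Here
$$Q(z+uz')\equiv Q(z)+\operatorname{Tr}(u\langle z',z\rangle)\pmod{t^{\nu_1+e}}.$$

In both cases $Q(z+uz')/Q(z)$ is uniformly distributed in $(1+t^{e-1}R_0)/(1+t^eR_0)$. These families partition the generic lines. By 1.1(c), the two signs are therefore equally likely when $f<e$.

For general $N$, start with the flag defined by $y$. Following a reduced word for the longest permutation, replace $F_i$ at each letter $i$ by a random subspace between $F_{i-1}$ and $F_{i+1}$. The Bott–Samelson map is an isomorphism over the big cell, so the final flag is uniformly distributed up to $O(1/q)$.

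Each step takes place in a rank two subquotient with invariants $\nu_i,\nu_{i+1}$, and it preserves genericity with probability $1-O(1/q)$. By the rank two case, it changes both signs $\varepsilon_i,\varepsilon_{i+1}$ with probability $1/2$ if $i,i+1$ lie in one run, and changes nothing otherwise. Every $i$ occurs in the word, so the first assertion follows.

Thus $\varepsilon H_c^0$ is an invariant of $L$, and each of its elements comes from a generic flag. The second assertion now follows from 2.3 and 2.4. ∎

## 3. Classification of modules

**3.1.** A lattice is *admissible* if $\langle L,L\rangle\subset R$ and $Q(L)\subset\mathfrak a$. In that case $V(L)=L^\#/L$ is a module of length $2\sum\nu_i$, where $L^\#$ is the dual lattice.

Every module arises in this way. Indeed, write $V=\bigoplus(R/x^{m_i})u_i$ with $m_i>0$. Lift the matrix $\langle u_i,u_{i'}\rangle$ to a hermitian matrix over $K$ whose diagonal lifts the $Q(u_i)$. Since the pairing on $V$ is perfect, $L=\bigoplus x^{m_i}Ru_i$ is dual to $\bigoplus Ru_i$.

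Call a lattice *standard* if $c_1=0$ and $c_2=s$, that is, $\nu_1=j$ and $\nu_2=-j$. By 2.4 it is admissible, and it splits off a unimodular plane $P_0$ whose $Q$-values generate $\mathfrak a$. Conversely, adding such a plane to an admissible lattice gives a standard one.

If $j>0$, the form on $L/\mathfrak pL$ is alternating. So $N$ has the parity of the minimal number of generators of $V(L)$. If $j=0$ we always take $N$ even, adding a unimodular line if necessary. In this way each module has a well defined *parity*, and it comes from standard lattices of all large ranks of that parity.

A run is *free* if it is neither the first run nor a degenerate descent. Let $H_c\subset\Sigma_c$ consist of the vectors whose product over each free run is $1$. If $s=0$, the first run is degenerate and $H_c=H_c^0$. If $s>0$, then $H_c$ is generated by $H_c^0$ and the change of the first sign.

**Lemma 3.2.** *Let $L,L'$ be standard lattices of rank $N$ over $\mathbf F_q$, with invariants $(c,\varepsilon)$ and $(c',\varepsilon')$. Then $V(L)\cong V(L')$ if and only if $c=c'$ and $\varepsilon H_c=\varepsilon'H_c$.*

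Changing the first sign alters only $P_0$. Together with 2.6, this proves sufficiency.

For necessity, consider first the effect of adding to $L$ a unimodular admissible lattice $M$ of even rank. The lattice $P_0\perp M$ has $\nu_1=j$. Its sums $\nu_{2i-1}+\nu_{2i}$ are non-negative and add up to $0$. By 2.2 its invariants are $(j,-j,\dots,j,-j)$. Then 2.4(b) shows that the type of $L\perp M$ is obtained from $c$ by repeating the shift
$$c\mapsto(0,s,c_1+2e,c_2+2e,\dots).$$
The free runs and their signs are unchanged.

It now suffices to find unimodular admissible lattices $M,M'$ of rank $2N$ with $L\perp M\cong L'\perp M'$. We use the gluing argument of Wall [W]. Let $M\subset L^\#\perp L'^\#$ be the inverse image of the graph of an isomorphism $V(L)\to V(L')$. As the characteristic is $2$, it is admissible, and it is unimodular by a comparison of indices.

The diagonal copy $\Delta$ of $L$ in $L\perp M$ is totally isotropic. Since $L$ is primitive in $M$, some sublattice $\Delta'\subset M$ pairs perfectly with $\Delta$. Then $M'=\Delta+\Delta'$ is unimodular and splits off. Its orthogonal complement is isomorphic to $\Delta^\perp/\Delta\cong L'$. ∎

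**3.3.** Every module over $k$, and every isomorphism, is defined over a finite field. So modules over $k$ are classified by standard types $c$, up to shift. We represent $c$ by $V_c=V(L)$, where $Q(y_i)=t^{\nu_i}$ and $\gamma=x^{-g}$ in each plane. We claim:

(a) *There is an isomorphism $\Sigma_c/H_c\to\pi_0\operatorname{Aut}V_c$. Twisting the $\mathbf F_q$-structure of $V_c$ by $\varepsilon$ gives the module with invariant $\varepsilon H_c$.*

Identify $\pi_0(U^N)$ with $\{\pm1\}^N$. By 1.1(b), an element $u\in U^N$, acting diagonally on $y$, preserves $L$ exactly when its component $\varepsilon$ lies in $\Sigma_c$. This gives a homomorphism $\Sigma_c\to\pi_0\operatorname{Aut}V_c$.

Let $\operatorname{Fr}$ be the Frobenius map. By Lang's theorem choose $b_i\in R^*$ with $u_i\operatorname{Fr}(b_i)=b_i$. The vectors $b_iy_i$ define a generic flag which is rational for $u\operatorname{Fr}$. The element $\operatorname{Nm}b_i$ is the norm of a rational unit if and only if $b_i\in U\cdot\mathbf F_q[[x]]^*$, that is, if and only if $u_i\in U^0$. So the twisted lattice has sign vector $\varepsilon$.

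Take $q$ such that $\operatorname{Fr}$ acts trivially on $\pi_0\operatorname{Aut}V_c$. The $\mathbf F_q$-forms of $V_c$ then correspond to the conjugacy classes of this group. By 3.2, the image of $\Sigma_c$ meets every class. A proper subgroup of a finite group cannot do so, hence our homomorphism is onto. Its kernel is $H_c$, again by 3.2. This proves (a).

**3.4.** Let $T$ be a union of free runs of $c$. The characters $\chi_T(\varepsilon)=\prod_{i\in T}\varepsilon_i$ are exactly the characters of $\Sigma_c/H_c$. Define a symbol $\Lambda(c,T)=(A;B)$ as follows. For $i\notin T$, put $c_i$ in $A$ if $i$ is odd and in $B$ if $i$ is even. For $i\in T$, do the opposite.

Conversely, shift a given symbol until $0\in A$ and $s\in B$, and list its entries in increasing order as $c$. Inside a run the entries must alternate between $A$ and $B$. On the first run the alternation is prescribed, and on a degenerate descent the two choices give the same symbol. Hence every symbol equals $\Lambda(c,T)$ for a pair $(c,T)$ which is unique up to shift. Its rank is $\sum\nu_i$.

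We define $IC_{\Lambda(c,T)}$ to be the intersection cohomology complex attached to $(V_c,\chi_T)$. By 3.3 this is a bijection as in 1.5. Also, $|X_n|$ is the number of modules of length $2n$ over $\mathbf F_q$.

**3.5.** From now on we consider ranks up to some fixed bound, and we choose one large $N$ of each relevant parity. Standard types $c,c'$ are *adjacent at $i$* if $c'$ is obtained from $c$ by adding $1$ to $c_i$. Necessarily $i\ge3$. Set
$$\Sigma=\Sigma_c\cap\Sigma_{c'},\qquad\kappa=[\Sigma_c:\Sigma],\qquad\kappa'=[\Sigma_{c'}:\Sigma].$$

The degenerate descents of $c$ and $c'$ agree, except that $(i-1,i)$ may be degenerate for $c$, or $(i,i+1)$ for $c'$. These two exceptions cannot occur together, by 2.2. In the first we have $\kappa'=2$, and in the second $\kappa=2$. Otherwise these indices are $1$.

(a) *We have $\Lambda(c,T)\to\Lambda(c',T')$ if and only if $c,c'$ are adjacent and $\chi_T=\chi_{T'}$ on $\Sigma$.*

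Indeed, for adjacent types each condition says that the symmetric difference of $T$ and $T'$ is a union of degenerate descents of $c$ or $c'$.

Let $C$ run over $\Sigma_c/H_c$ and $C'$ over $\Sigma_{c'}/H_{c'}$. The number $|\Sigma|^{-1}\sum_{C,C'}|C\cap C'|\chi_T(C)\chi_{T'}(C')$ equals $1$ if the two characters agree on $\Sigma$, and $0$ otherwise. Parseval's formula therefore gives:

(b) *The number of arrows from symbols of type $c$ to symbols of type $c'$ is*
$$\sum_{C,C'}\frac{\kappa\kappa'\,|C\cap C'|^2}{|C|\,|C'|}.$$

## 4. Counting isotropic lines

**4.1.** Let $V$ be a module of length $2n$. Consider modules $V'$ with an isotropic line $\ell$, an isomorphism $\ell^\perp/\ell\cong V$, a generator $z$ of $\ell$, and a vector $w$ with $\langle z,w\rangle=x^{-1}$. These data have no automorphisms, and they are classified by
$$\Xi(V)=\{(u_0,\alpha)\in V\times K_0/\mathfrak a:\ t\alpha=Q(u_0)\}.$$
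Here $u_0$ is the class of $xw$ and $\alpha=Q(w)$.

To see this, note that $u\mapsto(u\bmod\ell,\langle u,w\rangle)$ identifies $\ell^\perp$ with
$$\{(u,\beta)\in V\times K/R:\ \bar x\beta=\langle u,u_0\rangle\}.$$
We have $V'=\ell^\perp\oplus kw$ and $xw=(u_0,x\alpha)$. The pairing and $Q$ on $V'$ are then forced by 1.2. Conversely, these formulas define a module for every element of $\Xi(V)$.

The set $\Xi(V)$ is an affine space of dimension $2n+1$. Given $(V',\ell)$, the choices of $(z,w)$ form a smooth connected variety of dimension $2n+2$. This proves the assertion about $p$ in 1.3.

Now work over $\mathbf F_q$. Let $D(V',V)$ be the number of isotropic lines in $V'$ with quotient isomorphic to $V$. Let $\omega(V,V')$ be the proportion of elements of $\Xi(V)$ which give $V'$. Counting the data above in two ways, we find
$$\frac{D(V',V)}{|\operatorname{Aut}V'|}=\frac{\omega(V,V')}{(q-1)|\operatorname{Aut}V|}.\tag{a}$$
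Set $\Theta(V,V')=D(V',V)\,\omega(V,V')$.

**Lemma 4.2.** *For every $V$ we have $\sum_{V'}\Theta(V,V')=2+\sum_{V''}\Theta(V'',V)$.*

The left side is the expected number of isotropic lines $\ell'$ with quotient isomorphic to $V$, in the module $V'$ given by a random element of $\Xi(V)$. Note that, given $(V',\ell,z)$, the vector $w$ is uniformly distributed among its $q^{2n+1}$ possible values.

The line $\ell'=\ell$ contributes $1$.

A line not orthogonal to $\ell$ is spanned by one possible value of $w$. It is isotropic exactly when the corresponding pair $(u_0,\alpha)$ is $(0,0)$, and its quotient is then $V$. These lines contribute $q^{2n+1}/|\Xi(V)|=1$.

Any other $\ell'$ projects to an isotropic line $\mathbf F_qu\subset V$. Let $V''$ be the quotient of $V$ at that line. A given $\ell'$ is orthogonal to a proportion $1/q$ of the vectors $w$. So we may count only the lines orthogonal to $w$, and multiply by $q$.

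Such a line must be spanned by $(u,0)$. This vector exists exactly when $\langle u,u_0\rangle=0$, which has probability $1/q$, and it is then isotropic. Its quotient is the module given by $(u_0\bmod u,\alpha)$, a uniformly distributed element of $\Xi(V'')$. Hence the lines above $\mathbf F_qu$ contribute $\omega(V'',V)$. Summing over the isotropic lines of $V$ gives the last term. ∎

**Lemma 4.3.** *Let $c,c'$ be adjacent at $i$. Let $V,V'$ be modules of these types, with invariants $C\in\Sigma_c/H_c$ and $C'\in\Sigma_{c'}/H_{c'}$. Then*
$$D(V',V)\ge q^{N-i}\Big(\frac{\kappa'|C\cap C'|}{|C'|}-O(1/q)\Big),\qquad
\omega(V,V')\ge q^{i-N}\Big(\frac{\kappa|C\cap C'|}{|C|}-O(1/q)\Big).$$

Let $y$ have type $c$ and sign vector in $\Sigma$. Let $y'$ be obtained by replacing $y_i$ with $xy_i$. It has type $c'$ and the same signs. We first check:

(a) *Each $L\in\mathcal L(y)$ contains $\kappa$ members $L'$ of $\mathcal L(y')$. Each $L'\in\mathcal L(y')$ lies in $\kappa'$ members $L$ of $\mathcal L(y)$. In each case $L/L'$ has length one, $L\cap F_{i-1}\subset L'$, and $L=L'+(L\cap F_i)$.*

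Only the block containing $i$ changes. If $(i-1,i)$ is a descent of $c$, each plane $Ry_{i-1}+R(y_i+\gamma y_{i-1})$ for $y$ contains
$$Ry_{i-1}+Rx(y_i+\gamma y_{i-1}),$$
which is the only possible rank two summand for $y'$ at these indices. If $(i,i+1)$ is a descent of $c'$, each plane $Rxy_i+R(y_{i+1}+\gamma y_i)$ for $y'$ lies in
$$Ry_i+R(y_{i+1}+\gamma y_i),$$
which is the only possible one for $y$. These cases exclude each other by 2.2. In the remaining case $Rxy_i\subset Ry_i$. Now (a) follows from the count of planes in 2.3.

We turn to $D$. Choose a standard lattice $L'$ with $V(L')=V'$, and a random flag $F$. If $s>0$, we also choose at random between the two isometry classes of $L'$. By 2.6 the sign vector is uniform on $C'$, up to $O(1/q)$.

When this vector lies in $C$, statement (a) supplies $\kappa'$ lattices $L\supset L'$ with $V(L)\cong V$. Each gives an isotropic line $L/L'$ in $V'$. For each of them, the line $xL/xL'$ lies in the image of $L'\cap F_i$ in $L'/xL'$. A fixed line has this property with probability $(q^i-1)/(q^N-1)\le q^{i-N}$. This proves the first inequality.

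Next choose $L$ with $V(L)=V$ in the same way. A fixed sublattice of colength one contains $L\cap F_{i-1}$ with probability at most $q^{1-i}$. So, on average over the choice of $L$, there are at least
$$q^{i-1}\big(\kappa|C\cap C'|/|C|-O(1/q)\big)\tag{b}$$
such sublattices $L'$ with $V(L')\cong V'$.

It remains to compare sublattices with $\Xi(V)$. Choose $\zeta\in L^\#$ from Haar measure. If $\zeta\notin\mathfrak pL^\#$, put $L'=\{u\in L:\langle u,\zeta\rangle\in\mathfrak p\}$. Each sublattice of colength one occurs with probability $(q-1)q^{-N}$. Taking $w=x^{-1}\zeta$, we see that $V(L')$ is given by
$$(\zeta\bmod L,\ Q(\zeta)/t)\in\Xi(V).$$
The second inequality will follow from (b) once we know:

(c) *Each element of $\Xi(V)$ occurs in this way with probability at most $(1+1/q)q^{-2n-1}$.*

The first coordinate is uniform on $V$, and it is independent of the component $\zeta_0$ of $\zeta$ in $P_0$. So it suffices to show that $Q(\zeta_0)$ takes each value in $\mathfrak a/t\mathfrak a$ with probability at most $q^{-1}+q^{-2}$.

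If $s>0$, then $\operatorname{Tr}R\subset t\mathfrak a$. The map $Q:P_0\to\mathfrak a/t\mathfrak a$ is then additive and onto, so its values are uniform.

Let $s=0$. The event $\zeta_0\in\mathfrak pP_0$ has probability $q^{-2}$. On any other coset of $\mathfrak pP_0$, choose $u\in P_0$ with $\langle u,\zeta_0\rangle\equiv1\bmod\mathfrak p$. For $\theta\in\mathbf F_q$,
$$Q(\zeta_0+\theta xu)\equiv Q(\zeta_0)+\theta\operatorname{Tr}x\pmod{t\mathfrak a},$$
and $\operatorname{Tr}x$ generates $\mathfrak a$. So $Q$ is uniform on that coset, and (c) follows. ∎

**Proposition 4.4.** *Set $a(c)=\dim\operatorname{Aut}V_c$ and $m(c',c)=(a(c')-a(c)-1)/2$. Let $V,V'$ have types $c,c'$ and lengths $2n,2n+2$, and write $m=m(c',c)$.*

(a) *If $c,c'$ are not adjacent, then $D(V',V)=o(q^m)$.*

(b) *If they are adjacent, then $D(V',V)=q^m\big(\kappa'|C\cap C'|/|C'|+o(1)\big)$.*

Let $S_n$ be the sum of $\Theta$ over all pairs of modules of lengths $2n-2$ and $2n$, with $S_0=0$. By 4.2 and 3.4,
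$$S_{n+1}=S_n+2|X_n|.$$
The number of arrows from $X_{n-1}$ to $X_n$ satisfies the same recursion, since a bipartition has two more addable boxes than removable ones. Hence $S_{n+1}$ equals the number of arrows from $X_n$ to $X_{n+1}$.

For adjacent types, 4.3 gives
$$\Theta(V,V')\ge\frac{\kappa\kappa'|C\cap C'|^2}{|C|\,|C'|}-O(1/q).$$
By 3.5(b), the main terms of these lower bounds already add up to $S_{n+1}$. All values of $\Theta$ are non-negative. So each of these bounds is an equality up to $O(1/q)$, and $\Theta=O(1/q)$ for non-adjacent types. When $C\cap C'\ne\emptyset$, it follows that both inequalities of 4.3 are asymptotic equalities.

By 4.1(a), $\Theta(V,V')$ has the same order of magnitude as $D(V',V)^2q^{-2m}$. This gives (a), and also (b) when $C\cap C'=\emptyset$. For adjacent types, the trivial cosets meet, and applying the same comparison to them shows that $m=N-i$. This gives the rest of (b). ∎

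## 5. Induction

**5.1.** Let $Y(c',c)$ be the variety of isotropic lines in $V_{c'}$ with quotient isomorphic to $V_c$. By 4.4 and the Lang–Weil estimate, its dimension is at most $m=m(c',c)$, and the inequality is strict unless $c,c'$ are adjacent.

A character $\chi$ of $\Sigma_c/H_c$ defines an $\operatorname{Aut}V_{c'}$-equivariant local system $\mathcal E_\chi$ on $Y(c',c)$. We claim:

(a) *For adjacent types, a character $\chi'$ of $\Sigma_{c'}/H_{c'}$ occurs in $H_c^{2m}(Y(c',c),\mathcal E_\chi)$ with multiplicity $1$ if $\chi=\chi'$ on $\Sigma$, and does not occur otherwise.*

Let $q$ tend to infinity through values for which Frobenius acts on this space as $q^m$. Apply the trace formula to the form of $V_{c'}$ twisted by $C'$. By 3.3(a) and 4.4(b), the trace of $C'$ on the space is
$$\lim q^{-m}\sum_C\chi(C)D(V',V)=\sum_C\chi(C)\,\frac{\kappa'|C\cap C'|}{|C'|}.$$
Its inner product with $\chi'$ is $|\Sigma|^{-1}\sum_{\varepsilon\in\Sigma}\chi(\varepsilon)\chi'(\varepsilon)$, which proves (a).

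**5.2.** We can now prove Theorem 1.5. Let $\mathcal F$ be the simple perverse sheaf attached to $(V_c,\chi)$. Its stalk at $V_c$ is in degree $a(c)$. At any other point $V_b$, its stalk is in degrees less than $a(b)$.

The stalk of $\operatorname{ind}\mathcal F$ at $V_{c'}$ is computed from the strata $Y(c',b)$ of the fibre of $\pi$. The stratum $Y(c',b)$ contributes in degrees at most
$$a(b)+2m(c',b)+1=a(c'),$$
and only $b=c$ can reach this degree. Since $\operatorname{ind}$ commutes with Verdier duality, $\operatorname{ind}\mathcal F$ is perverse. It is semisimple by the decomposition theorem [BBD, 6.2.5]. The multiplicity in it of the object attached to $(V_{c'},\chi')$ is therefore the multiplicity of $\chi'$ in its stalk at $V_{c'}$ in degree $a(c')$.

Let $Z$ be the union of the strata $Y(c',b)$, $b\ne c$, with $V_b$ in the support of $\mathcal F$. Write $m=m(c',c)$. The stalk in question is the cokernel of the boundary map
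$$H_c^{a(c')-2}(Z,p^*\mathcal F)\longrightarrow H_c^{2m}(Y(c',c),\mathcal E_\chi).$$

We show that this map vanishes, following [L2, 8.3, 9.6]. Make $\mathcal F$ pure of weight $0$ over a finite field. By [BBD, 5.1.14, 5.3.2], the left side has weights at most $a(c')-2$. The local system $\mathcal E_\chi$ now has weight $a(c)$, and $\dim Y(c',c)\le m$. So the right side is pure of weight $2m+a(c)=a(c')-1$. The map is therefore zero.

The formula for $\operatorname{ind}IC_\Lambda$ now follows from 5.1 and 3.5(a). The other assertions of 1.5 were proved in §3. ∎

**5.3.** We deduce Corollary 1.6. By the theorem, the cuspidal objects correspond to the symbols with empty bipartition, one for each defect.

For such a symbol, $\nu$ consists of some pairs $(j,-j)$ followed by $|d|$ further terms. These are $j,j+e,j+2e,\dots$ if $d\ge0$, and $e-j,2e-j,\dots$ if $d<0$. The pairs give unimodular planes, and each further term gives a Jordan block of size $2\nu_i$. This proves (a).

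The graph of arrows in a fixed defect is the branching graph of $W_0\subset W_1\subset\cdots$. So the multiplicity of $IC_{d,\varrho}$ in $\operatorname{ind}^r\mathcal C_d$ is $\dim\varrho$. Two towers of split semisimple algebras with the same branching graph are isomorphic, which gives (b). ∎

## 6. Formal groups and elliptic curves

**6.1.** Let $\Gamma$ be a one-dimensional formal group over $k$ of finite height $h$, with group law $\Phi$. By Lazard's classification we may assume that it is defined over $\mathbf F_2$. Take $R=\mathcal O(\Gamma)$, with the involution given by inversion. Since $\Phi(x,\bar x)=0$, the series $\Phi(x,x)$ is a unit times $x+\bar x$. Hence
$$e=2^h.$$

Representations of the Cartier dual $\Gamma^\vee$ are the $R$-modules of finite length, and $x$ acts on a tensor product by $\Phi(x\otimes1,1\otimes x)$. Let $\mathcal U_\Gamma(G)$ be the variety of homomorphisms $\Gamma^\vee\to G$. For a classical group it consists of the nilpotent operators on the standard representation for which the defining form is invariant. For $h=1$ it is the usual unipotent variety.

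**Lemma 6.2.** *We have $\mathcal U_\Gamma(G)/G\cong\mathcal M_n$ in each of the cases*
$$(G,j)=(Sp_{2n},0),\qquad(SO_{2n+1},\,e/2-1),\qquad(O_{2n},\,e/2).$$
*The functor $\operatorname{ind}$ is parabolic induction from the stabilizer of an isotropic line.*

Choose a linear form $\lambda:K_0\to k$ which vanishes on $\operatorname{Tr}R=t^{e/2}R_0$ but not on $t^{e/2-1}R_0$. A bilinear form $b$ on $V$ is invariant if and only if $b(ru,u')=b(u,\bar ru')$. By local duality, such forms are uniquely of the shape $b=\lambda\operatorname{Tr}\langle\,,\rangle$, with $\langle\,,\rangle$ sesquilinear and $K/R$-valued. The form $b$ is symmetric exactly when $\langle\,,\rangle$ is hermitian.

Let $f\in K$ lift $\langle u,u\rangle$. Then $b(x^iu,x^iu)=\lambda(t^i\operatorname{Tr}f)$. So $b$ is alternating exactly when $\operatorname{Tr}f\in\operatorname{Tr}R$ for all $u$, that is, when $f\in K_0+R$. This settles the symplectic case.

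A quadratic form is a linear form on the space of symmetric tensors in $V\otimes V$. This space is a module over $S=k[[x_1+x_2,\,x_1x_2]]$, and the form is invariant when it kills the image of $\Phi(x_1,x_2)$. The substitution $(x_1,x_2)\mapsto(x,\bar x)$ identifies $S/\Phi S$ with $R_0$. It sends $r\otimes r$ to $\operatorname{Nm}r$, and $r\otimes1+1\otimes r$ to $\operatorname{Tr}r$.

Moreover, $\lambda$ identifies $K_0/\operatorname{Tr}R$ with the continuous dual of $R_0$. Hence invariant quadratic forms are uniquely of the shape $\lambda\circ Q$, where $Q:V\to K_0/\operatorname{Tr}R$ satisfies the identities of 1.2. This settles the case of $O_{2n}$.

For a quadratic space $\tilde V$ of dimension $2n+1$, the same description holds, except that the pairing has a one-dimensional radical. The map $Q$ sends this radical bijectively to $t^{e/2-1}R_0/t^{e/2}R_0$. So the quotient $V$ by the radical is a module with $j=e/2-1$. We recover $\tilde V$ as the set of pairs $(u,\alpha)$ with $\alpha\in K_0/\operatorname{Tr}R$ lifting $Q(u)$, with operations
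$$(u,\alpha)+(u',\alpha')=(u+u',\ \alpha+\alpha'+\operatorname{Tr}\langle u,u'\rangle),\qquad r(u,\alpha)=(ru,\operatorname{Nm}(r)\alpha).$$

These constructions work over any perfect $k$-algebra. In each case they match stable isotropic lines with the lines of 1.3, and they are compatible with passage to $\ell^\perp/\ell$. ∎

**Theorem 6.3.** *For the groups in 6.2, the simple equivariant perverse sheaves on $\mathcal U_\Gamma(G)$ are in bijection with $\bigsqcup_d\operatorname{Irr}W_{n-n_d}$, and parabolic induction is given by 1.5. For $SO_{2n}$ and $h\ge2$ they are indexed by the symbols for $O_{2n}$ up to exchange of $A$ and $B$, those with $A=B$ counted twice.*

*If $h\ge2$, each of the following groups has exactly one cuspidal object for the listed values of $n$, and none for other values.*

| $G$ | $n$ | $n$ when $h=2$ |
|---|---|---|
| $Sp_{2n}$ | $2^{h-1}d(d-1)$, $d\ge1$ | $0,4,12,24,\dots$ |
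| $SO_{2n+1}$ | $2^{h-1}d^2-d$, $d\in\mathbf Z$ | $0,1,3,6,10,\dots$ |
| $SO_{2n}$, $n\ge2$ | $2^{h-1}d^2$, $d\ge1$ | $2,8,18,\dots$ |

The first assertion combines 1.5 and 6.2.

Here cuspidal has its usual meaning of not occurring in an object induced from a proper Levi subgroup. This agrees with 1.3, by transitivity of induction. Indeed, $\mathcal U_\Gamma(GL_r)$ is the ordinary nilpotent cone, and all its simple equivariant perverse sheaves occur in the Springer sheaf. The first two rows of the table therefore follow from 1.6. For the first row, note that the even integers $d$ give each value of $d(d-1)$ once.

It remains to pass from $O_{2n}$ to $SO_{2n}$. If $h\ge2$, then $\operatorname{Hom}(\Gamma^\vee,\mathbf Z/2)=\operatorname{Hom}(\mu_2,\Gamma)=0$, so the two groups have the same variety $\mathcal U_\Gamma$. We compute the Dickson invariant $\dim(u-1)V\bmod2$ on the group of 3.3.

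Let $u$ act by $\bar x/x$ on a vector $y_i$ lying in no degenerate descent, and trivially on the other basis vectors. Write $L\cap Ky_i=Ry^*$ and $f=v_0Q(y^*)\ge e/2$. The projection of $L^\#$ to $Ky_i$ is $x^{-2f}Ry^*$, and $v(\bar x/x-1)=e-1$. So $(u-1)V$ has the odd dimension $2f-e+1$.

The Dickson character is thus $\varepsilon\mapsto\prod\varepsilon_i$. By 3.4, tensoring with it exchanges $A$ and $B$. Clifford theory now gives the stated parametrization. For $n\ge2$ the stabilizer of an isotropic line meets both components of $O_{2n}$, so induction commutes with restriction to $SO_{2n}$. The two cuspidal objects of defects $\pm d$ then give the single object in the third row. ∎

**6.4.** Finally, let $E$ be a supersingular elliptic curve over $k$, and let $\Gamma$ be the formal group of its Jacobian, so that $h=2$. A vector bundle is unipotent if it is an iterated extension of trivial line bundles. The Fourier–Mukai transform [M, 2.9, 3.7] identifies such bundles with $R$-modules of finite length, compatibly with tensor products and with families. Thus $\mathcal U_\Gamma(G)/G$ is the stack of $G$-bundles whose standard vector bundle is unipotent, and 6.3 gives the result stated in the introduction.

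The bundles which reduce to the unipotent radical of a Borel subgroup are those of even parity. Indeed, a module and its quotient at an isotropic line have the same parity, by 4.4 or directly from the lattices in 4.3. Conversely, the constant local system on a module of even parity has a symbol of defect $0$. It therefore occurs in $\operatorname{ind}^n\mathcal C_0$, and the module has a complete isotropic flag. So to work with these bundles alone, one keeps only the even defects in 6.3.

For $Sp_4$ we find five simple objects when $h=2$ and six when $h=1$. Hence the variety of framed unipotent $Sp_4$-bundles on $E$ is not equivariantly isomorphic to the unipotent variety of $Sp_4$. The identification of [FGL] thus already fails in rank two.
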